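\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{informal}{Informal Theorem}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\com}{\mathrm{com}}

\title{Generalizing Arbitrary Policies on Product Distributions:\\
Information Structures, Teams, and Adaptive Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many samples it takes to learn a near-optimal policy for a Bayesian decision problem whose inputs are independent. The input domains and the bounded reward are arbitrary, so the policies have infinite VC dimension, and neither finite support nor monotonicity is available. We prove two general results.
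(1) Suppose each decision sees a given subset of the inputs and outputs $B$ bits. Every such problem is learnable. The subsets determine an integer $\kappa$, through a short recursion, such that $O\big((B/\epsilon^2)^\kappa\big)$ samples suffice and $\Omega(B^\kappa/\epsilon^2)$ are necessary in the worst case. A family of information structures has polynomial sample complexity if and only if $\kappa$ is bounded on it.
(2) If one decision maker observes the inputs one at a time in an adaptive order, then $O(\epsilon^{-2}\log\Lambda)$ samples suffice, where $\Lambda$ is the number of action sequences. This is tight.
As applications, agents who share their observations one round late can be trained with polynomially many samples, while agents who share them two rounds late cannot. We also obtain nearly tight bounds for Pandora's problem with optional inspection and arbitrary order constraints.
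\end{abstract}

\section{Introduction}

\begin{quote}
\em \dots it is a problem of the utilization of knowledge not given to anyone in its totality.
\hspace*{\fill} --- Hayek \cite{Hayek}
\end{quote}

\noindent
Many optimization problems in the Bayesian model have a common form. Nature draws independent inputs, several decisions are made, and a reward depends on all inputs and all decisions. The difficulty is that each decision sees only some of the inputs. An online algorithm sees the past, a node in a network sees its neighbors, and the menu that a truthful auction offers a bidder depends only on the other bids. Such problems are known as team decision problems \cite{Radner}, and the pattern of who sees what is the \emph{information structure}.

When the distributions are unknown, we would like to learn a policy from samples. Classical learning theory does not apply, because each decision may be any function of what it sees. Even the best policy on the samples can be worthless. If a single decision sees a continuous input and is paid for answering $1$, then answering $1$ only on the sampled points is empirically optimal and earns nothing. With correlated inputs, no algorithm can do well: a decision that sees one input and must guess another faces an unrestricted classification problem. Any positive result must therefore come from independence.

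\subsection{Generalization from Finite Support and Monotonicity}

Guo, Huang, Tang, and Zhang \cite{GHTZ} proposed a theory of generalization that rests on independence rather than on the complexity of the hypothesis class. For $n$ independent inputs, they showed that $\tilde O(nk/\epsilon^2)$ samples suffice when every input takes at most $k$ values, and that $\tilde O(n/\epsilon^2)$ suffice when the problem is strongly monotone. They asked for other structural properties that would give sample bounds for large families of problems.

Later general results keep assumptions of a similar kind. Holzman, Moran, and Shlimovich \cite{HMS} characterize uniform convergence on product spaces by finite VC dimension along axis-parallel lines, which fails in the example above. Harada, Kawase, and Sumita \cite{HKS} treat sequential problems under weaker feedback than ours. They replace monotonicity by the condition that the continuation values have superlevel sets made of few intervals.

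\subsection{Our Contributions: Generalization from the Information Structure}

An input may be a valuation over bundles or a description of a job, with no useful order or discretization. This leads to the question:

\begin{quote}
\emph{Is independence alone enough to learn an optimal policy, and if so, what determines the number of samples?}
\end{quote}

\paragraph{Special Cases in Previous Works.}
For one decision maker, sampling is known to remove the dependence on the size of the state space in planning \cite{KMN} and on the size of the context space in discounted problems with i.i.d.\ contexts \cite{PRAP}. For the prophet inequality, the sample complexity does not depend on $n$ \cite{JKMS}.

When the decisions see disjoint inputs, the problem is a free game \cite{AIM}. Subsampling theorems then estimate its value with polynomially many samples \cite{BHHS,BCCFM}. For overlapping observations, the closest bounds we know are those for nondeterministic testing of hypergraphs \cite{KM}, which are iterated exponentials. In decentralized control, finite approximations converge under regularity assumptions \cite{SYL}, and sample bounds in terms of the information structure are known for finite models \cite{AY,LZ}.

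\paragraph{Our Results.}
Independence is enough, and the information structure determines the exact polynomial degree of the sample complexity in the length of the decisions.

\begin{informal}
Every information structure has an explicit integer exponent $\kappa$ with the following property. If each decision outputs $B$ bits, then $O\big((B/\epsilon^2)^\kappa\big)$ samples suffice for any domains and any bounded reward, and $\Omega(B^\kappa/\epsilon^2)$ samples are necessary for some. A family of structures has polynomial sample complexity if and only if its exponents are bounded.
\end{informal}

The exponent can exceed $1$ for the following reason. Suppose one decision sees $y$ but not $x$, and another sees $x$ but not $y$. Together they can be held to a $B\times B$ matrix. The first announces a combination of the rows chosen by $y$, the second announces the column requested by $x$, and the reward checks that the two agree. The learner must then learn all $B^2$ entries. This check is the online Merlin--Arthur protocol for indexing \cite{AW,CCMT}, a relative of the sum-check protocol \cite{LFKN}. We show that either role can be played recursively by a group of decisions, so that the sizes multiply.

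The upper bound shows that no other obstruction exists. It replaces decisions, one scope at a time, by best responses to sampled inputs. Sampled best responses come from algorithms for dense instances \cite{AKK,GGR,AIM}. With overlapping observations, each replacement creates new decisions that must be replaced in turn. We give each input its own sample size and count only the decisions that can interact with that input. The count then obeys the same recursion as the lower bound. Table~\ref{tab:summary} lists some consequences.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
What the decisions see & Exponent $\kappa$ & Polynomial for the family? \\
\hline
Nested sets (online problems) & $1$ & yes \\
Disjoint or laminar sets & at most $2$ & yes \\
At most $w$ inputs each & at most $2^w$ & yes, for fixed $w$ \\
Observations shared one round late & $2$ & yes \\
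Observations shared two rounds late, $T$ rounds & at least $T$ & no \\
All inputs but one & $2^{n-1}$ & no \\
\hline
\end{tabular}
\caption{Exponents of some information structures. For each fixed structure and small fixed $\epsilon$, the sample complexity is $\Theta(B^\kappa)$.}
\label{tab:summary}
\end{table}

Our second result is sharper when there is one decision maker, and it lets her choose which input to observe next.

\begin{informal}
Any sequential problem with independent inputs and $\Lambda$ possible action sequences can be learned from $O(\epsilon^{-2}\log\Lambda)$ samples, and this is tight.
\end{informal}

This is the usual bound for choosing one of $\Lambda$ sequences in advance. In the worst case, learning the best adaptive policy therefore costs no more than learning the best non-adaptive one.

We do not determine the exact power of $\epsilon$ when $\kappa\ge2$. We do show that $\epsilon^{-2}$ is not the answer in general: with $n$ inputs, the worst power of $1/\epsilon$ is $\Theta(2^n)$. All of our bounds concern samples rather than running time.

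\section{Preliminaries}

\subsection{Model}

There are $n$ inputs $\vec t=(t_1,\dots,t_n)$, drawn from an unknown product distribution $\vec D=D_1\times\dots\times D_n$ on arbitrary measurable spaces. All functions are measurable, and ties are broken in a fixed order. We write $S+x$ for $S\cup\{x\}$.

An \emph{information structure} $\cI$ is a family of $m$ subsets of $[n]$, called \emph{views}. There is one \emph{decision} $a_I\in\{0,1\}^B$ for each view $I$; decisions with the same view can be merged. A \emph{policy} $h$ specifies each $a_I$ as a function of $\vec t_I$. A known reward function $r(\vec t,\vec a)\in[0,1]$ gives the policy its expected reward $h(\vec D)$. Let $\opt(\vec D)=\sup_h h(\vec D)$.

A learning algorithm receives $N$ samples from $\vec D$. It must return, with probability at least $1-\delta$, a policy with $h(\vec D)\ge\opt(\vec D)-\epsilon$. The \emph{sample complexity} $N(\cI,B,\epsilon,\delta)$ is the least $N$ such that, for all domains and rewards, some algorithm does so for every $\vec D$.

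\subsection{Examples}

\paragraph{Local Decisions.}
Each node of a network has a private input and acts on the inputs in its neighborhood. The reward may couple all nodes in any way.

\paragraph{Delayed Sharing.}
Each of at least two agents receives a new input in each of $T$ rounds and then acts. In round $\tau$, an agent sees its own inputs up to round $\tau$ and everyone's inputs up to round $\tau-d$. This is Witsenhausen's sharing pattern with delay $d$ \cite{Witsenhausen}.

\paragraph{Truthful Menus.}
Input $i$ is the valuation of bidder $i$. The seller offers her one of $2^B$ given menus, chosen as a function of the other bids, and she picks her favorite entry. The seller pays an arbitrary cost to produce what is bought, and the profit is scaled to $[0,1]$. The views are the sets $[n]\setminus\{i\}$, and every policy is dominant-strategy truthful.

\subsection{The Exponent of an Information Structure}

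For $x\notin S$, call the pair $(S,x)$ \emph{separated} if some view contains $S$ but not $x$.

\begin{definition}[Exponent]\label{def:exponent}
Let $\beta(S,x)=0$ if $(S,x)$ is not separated. Otherwise let
\[
\beta(S,x)=\max\Big\{1,\ \max_y\big[\beta(S+x,y)+\beta(S+y,x)\big]\Big\},
\]
where $y\notin S+x$ ranges over the inputs for which both $(S+x,y)$ and $(S+y,x)$ are separated. The \emph{exponent} of $\cI$ is $\kappa=\max_x\beta(\emptyset,x)$.
\end{definition}

Equivalently, $\beta(S,x)$ is the largest number of leaves in a \emph{witness tree} with root $(S,x)$. This is a binary tree labeled by separated pairs, in which each internal node $(S',x')$ has a \emph{pivot} $y$, a left child $(S'+x',y)$, and a right child $(S'+y,x')$. Its depth is at most $n-1$, so $\kappa\le2^{n-1}$. If $\kappa=0$, every decision sees everything and no samples are needed. We assume $\kappa\ge1$ from now on.

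Let $\cL$ be the family of all intersections of one or more views. Note that $(J,x)$ is separated whenever $J\in\cL$ and $x\notin J$.

\begin{lemma}\label{lem:beta}
\begin{enumerate}
\item[(a)] If $S\subseteq S'$ and $x\notin S'$, then $\beta(S',x)\le\beta(S,x)$.
\item[(b)] If $J,K\in\cL$, $x\in K\setminus J$, and $y\in J\setminus K$, then $\beta(K,y)+\beta(J,x)\le\beta(J\cap K,x)$.
\item[(c)] $|\cL|\le m^{1+\log_2\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), delete $S'\setminus S$ from all labels of a witness tree. For (b), let $S=J\cap K$. By (a), $\beta(S+x,y)\ge\beta(K,y)\ge1$ and $\beta(S+y,x)\ge\beta(J,x)\ge1$. Now use the pivot $y$.

For (c), write a member of $\cL$ as $I_1\cap\dots\cap I_k$ with $k$ minimal. If $k\ge2$, then for each $j$ some input $x_j$ lies in all of these views except $I_j$. Every pair $(S,x_j)$ with $S\subseteq\{x_1,\dots,x_k\}\setminus\{x_j\}$ is separated. This gives a complete witness tree of depth $k-1$, so $2^{k-1}\le\kappa$.
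\end{proof}

\subsection{Concentration Inequality}

\begin{lemma}[Hoeffding \cite{Hoeffding}]\label{lem:hoeffding}
If $X$ takes values in an interval of length $1$, then $\ln\E e^{\eta X}\le\eta\,\E X+\eta^2/8$ for all real $\eta$. Consequently, the expected maximum of at most $2^H$ centered averages, each of $M$ independent such variables, is at most $\sqrt{H/(2M)}$.
\end{lemma}

\section{Problems with Arbitrary Information Structures}

\subsection{General Sample Complexity Bounds}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every information structure,
\[
N(\cI,B,\epsilon,\delta)\le\bigg(\frac{C\,n\,\kappa^2\,|\cL|^5\,B}{\epsilon^2}\bigg)^{\kappa}\log\frac2\delta .
\]
\end{theorem}

The proof is in Section~\ref{sec:upper}. The power of $B$ is optimal for every structure, as the next theorem shows. We prove it in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
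For each $\kappa$ there is $c_\kappa>0$ such that, for every structure of exponent $\kappa$ and all $B\ge2^{\kappa-1}$, $\epsilon\le c_\kappa$, and $\delta\le\frac14$,
\[
N(\cI,B,\epsilon,\delta)\ge c_\kappa\,\frac{B^\kappa}{\epsilon^2}.
\]
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
The sample complexity of a family of information structures is bounded by a polynomial in $n$, $m$, $B$, $1/\epsilon$, and $\log(1/\delta)$ if and only if the exponents of its members are bounded.
\end{corollary}

\begin{proof}
If they are bounded, combine Theorem~\ref{thm:upper} with Lemma~\ref{lem:beta}(c). Otherwise, given a polynomial, take a member whose exponent exceeds its degree. Fix $\epsilon$ and $\delta$, and let $B$ grow in Theorem~\ref{thm:lower}.
\end{proof}

For fixed $n$ and $B$, Theorem~\ref{thm:upper} gives $O(\epsilon^{-2^n})$ samples. This power cannot be improved by more than a constant factor, which we also prove in Appendix~\ref{app:lower}.

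\begin{theorem}\label{thm:epsilon}
For each $n\ge4$ there are a structure $\cI$ on $n$ inputs and a number $B$ such that $N(\cI,B,\epsilon,\frac14)=\Omega\big(\epsilon^{-2^n/96}\big)$ as $\epsilon\to0$.
\end{theorem}

\subsection{Applications}

A node $(S,x)$ can have pivot $y$ exactly when there are two views containing $S$, one with $x$ but not $y$ and the other with $y$ but not $x$. In particular, $\kappa=1$ if and only if the views are nested.

\paragraph{Local Decisions and Hierarchies.}
A node of depth $j$ in a witness tree with root $(\emptyset,x)$ has $|S|=j$, and $S$ lies in a view. If all views have size at most $w$, then $\kappa\le2^w$. So networks of bounded degree have polynomial sample complexity for every global reward. If the views are laminar, incomparable views are disjoint. Then only the root can have a pivot, and $\kappa\le2$.

\paragraph{Delayed Sharing.}
Witsenhausen's separation conjecture for these patterns holds for delay one and fails for larger delays \cite{VW}. Learning becomes hard at the same point.

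\begin{theorem}
Delayed sharing over $T$ rounds has $\kappa=2$ if $d=1$, and $\kappa\ge T$ if $d=2$.
\end{theorem}

\begin{proof}
Let $d=1$. Two views are incomparable exactly when they belong to different agents in the same round. So if $(S,x)$ has pivot $y$, then $x$ and $y$ come from the same round and $S$ comes from earlier rounds. In either child, the set contains an input from the same round as the second component, so the child has no pivot. Hence $\kappa=2$.

Let $d=2$. Take two agents, numbered $0$ and $1$, and let $x_\tau$ be the input of agent $\tau\bmod2$ in round $\tau$. Put $S_\tau=\{x_1,\dots,x_{\tau-1}\}$. The view of the other agent in round $\tau$ separates $(S_\tau,x_\tau)$. For $\tau<T$, the view of that agent in round $\tau+1$ separates $(S_\tau+x_{\tau+1},x_\tau)$. The pivot $x_{\tau+1}$ now gives $\beta(S_\tau,x_\tau)\ge\beta(S_{\tau+1},x_{\tau+1})+1$, and so $\beta(\emptyset,x_1)\ge T$.
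\end{proof}

\paragraph{Truthful Menus.}
For the views $[n]\setminus\{i\}$, every pair is separated and $\kappa=2^{n-1}$. Suppose the menus are item pricings for $q$ items, with each price taken from a list of size $p$, so that $B=\lceil q\log_2p\rceil$. For a constant number of bidders, Theorem~\ref{thm:upper} learns a nearly optimal mechanism of this form from $\mathrm{poly}(q,\log p,1/\epsilon)$ samples. The mechanism is exactly truthful. Each valuation may have arbitrary complementarities and arbitrary correlation across items.

\subsection{Eliminating Decisions: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Set
\[
N_0=\big\lceil16\,n\kappa^2|\cL|^3B/\epsilon^2\big\rceil,\qquad Q=2|\cL|^2N_0 .
\]
We first give an algorithm that uses at most $Q^\kappa$ samples and loses at most $\epsilon/4$ in expectation.

\paragraph{Circuits.}
The algorithm maintains a finite acyclic network of \emph{gates}. Each gate $g$ has a \emph{scope} $J_g\subseteq[n]$, and $J_g\subseteq J_{g'}$ whenever $g$ feeds $g'$. One gate has scope $[n]$ and outputs the reward. Every other gate has a scope in $\cL$ and outputs $B$ bits.

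A gate is either \emph{computed} or \emph{free}. A computed gate applies a given function to $\vec t_{J_g}$ and to the values of the gates feeding it. A free gate is fed by nothing. A \emph{strategy} $\sigma$ assigns to each free gate $g$ a function $\sigma_g$ of $\vec t_{J_g}$, and $\val(\sigma)$ is the resulting expected reward. Under any strategy, the value of a gate depends only on the inputs in its scope.

At the start there is one free gate for each view, and these feed the reward gate. At the end no gate will be free, so the original $m$ gates will form a policy.

\paragraph{The Algorithm.}
There is one round for each $K\in\cL$, in non-increasing order of $|K|$. In round $K$, a gate is \emph{upper} if its scope contains $K$, and \emph{lower} otherwise. No upper gate feeds a lower gate. The free gates of scope $K$ are \emph{active}. The round makes them computed, and it creates only gates whose scopes are proper subsets of $K$. By induction, the active gates are the only free upper gates, and no free gate survives the last round. A round without active gates is skipped. Otherwise it has three steps.

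\begin{enumerate}
\item \emph{Sample.} For each $y\notin K$, draw $N_y=N_0Q^{\beta(K,y)-1}$ fresh values $s_y^0,\dots,s_y^{N_y-1}$ from $D_y$. Let $M=\max_yN_y$, or $M=1$ if $K=[n]$. For $0\le k<M$, define a point $\vec u^k$ on the inputs outside $K$ by $u^k_y=s_y^{k\bmod N_y}$.

\item \emph{Copy.} For each lower gate $g$, define a gate $g^k$ of scope $J_g\cap K$ that stands for $g$ on the input $(\vec t_K,\vec u^k)$. If $J_g\subseteq K$, let $g^k=g$. Otherwise $g^k$ is new, and we identify $g^k$ with $g^{k'}$ when $k\equiv k'$ modulo $\max_{y\in J_g\setminus K}N_y$. If $g$ is free, so is $g^k$. If $g$ is computed, then $g^k$ applies the same function to $(\vec t_K,\vec u^k)_{J_g}$ and to the $k$-th copies of the gates feeding $g$. This is consistent because the smaller numbers $N_y$ divide the larger ones.

\item \emph{Best-respond.} Let $\alpha$ be a joint value of the active gates. Evaluate the upper gates on the input $(\vec t_K,\vec u^k)$, using $\alpha$ for the active gates and $g^k$ for each lower gate $g$ that feeds an upper gate. Call the resulting reward $R^k(\alpha)$. Turn each active gate into a computed gate, fed by these copies $g^k$, that outputs its part of the $\alpha$ maximizing $\sum_kR^k(\alpha)$.
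\end{enumerate}

Copies are fed only by copies, so the network stays acyclic. The algorithm uses at most $|\cL|N_0Q^{\kappa-1}\le Q^\kappa$ samples.

\paragraph{Analysis.}
A gate $g$ is \emph{exposed to} $x$ if $x\notin J_g$ and $g$ feeds a gate whose scope contains $x$. Let $w(J,x)$ be the number of gates of scope $J$ that are exposed to $x$. The whole circuit may grow much faster than these numbers do, but only they matter for generalization.

\begin{lemma}\label{lem:exposed}
At all times, $w(J,x)\le Q^{\beta(J,x)-1}$ for all $J\in\cL$ and $x\notin J$.
\end{lemma}

\begin{proof}
Initially $w(J,x)\le1$. Suppose the bound holds before round $K$. Every new edge leaves a copy $g^k$ and arises from an old edge $g\to g'$. It ends in a copy of $g'$ if $g'$ is lower, and in an active gate if $g'$ is upper. In both cases its endpoint has scope $J_{g'}\cap K$. If the edge exposes $g^k$ to $x$, then $x\in J_{g'}\cap K$ and $x\notin J_g$. So $x\in K$, and $g$ was already exposed to $x$.

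The newly exposed gates are therefore new copies of exposed gates. Consider those that come from a scope $J'$, where $x\in K\setminus J'$ and $J'\not\subseteq K$. They have scope $J=J'\cap K$. For some $y\in J'\setminus K$, their number is at most
\[
N_y\,w(J',x)\le N_0\,Q^{\beta(K,y)+\beta(J',x)-2}\le N_0\,Q^{\beta(J,x)-2},
\]
by Lemma~\ref{lem:beta}(b). That lemma also gives $\beta(J,x)\ge2$. Over the whole run, $w(J,x)$ receives at most one such increment for each pair $(K,J')$. If it has received any, then
\[
w(J,x)\le1+|\cL|^2N_0Q^{\beta(J,x)-2}=1+\tfrac12Q^{\beta(J,x)-1}\le Q^{\beta(J,x)-1}.\qedhere
\]
\end{proof}

Let $\sigma$ be a strategy for the circuit before round $K$. Define a strategy $\sigma'$ for the circuit after the round as follows. Keep $\sigma$ on the old gates that remain free, and give each new free gate $g^k$ the function $\sigma_g\big((\vec t_K,\vec u^k)_{J_g}\big)$.

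\begin{lemma}\label{lem:round}
In expectation over the samples of the round, $\val(\sigma')\ge\val(\sigma)-\epsilon/(4|\cL|)$.
\end{lemma}

\begin{proof}
Fix $\vec t_K$. Let $f_\alpha(\vec u)$ be the reward of the old circuit on the input $(\vec t_K,\vec u)$ when the active gates equal $\alpha$ and the other free gates follow $\sigma$. Under $\sigma'$, the copy $g^k$ takes the value that $g$ takes on $(\vec t_K,\vec u^k)$. Hence $R^k(\alpha)=f_\alpha(\vec u^k)$, and the new circuit chooses an $\hat\alpha$ that maximizes $\frac1M\sum_kf_\alpha(\vec u^k)$. We compare this average with $\E f_\alpha$, one group of inputs at a time.

Let $\beta_1<\dots<\beta_d$ be the distinct values of $\beta(K,y)$ for $y\notin K$. By Lemma~\ref{lem:beta}(a), $d\le\kappa$. Let $Y_i=\{y\notin K:\beta(K,y)=\beta_i\}$ and $M_i=N_0Q^{\beta_i-1}$. Define $\Pi_0f=\E f$ and
\[
\Pi_if=\frac1{M_i}\sum_{k<M_i}\E_{\vec z}\,f\big(\vec u^k_{Y_{\le i}},\vec z\big),
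\]
where $\vec z$ is a fresh draw of the inputs in $Y_{>i}$. Then $\Pi_df=\frac1M\sum_kf(\vec u^k)$. Since $\vec u^k_{Y_{<i}}$ is periodic in $k$ with period dividing $M_i$,
\begin{equation}\label{eq:hybrid}
(\Pi_i-\Pi_{i-1})f=\E_{\vec z}\ \frac1{M_i}\sum_{k<M_i}\Big[f\big(\vec u^k_{Y_{<i}},\vec u^k_{Y_i},\vec z\big)-\E_{\vec u'}\,f\big(\vec u^k_{Y_{<i}},\vec u',\vec z\big)\Big],
\end{equation}
where $\vec u'$ is a fresh draw of the inputs in $Y_i$. The points $\vec u^k_{Y_i}$ with $k<M_i$ are independent draws.

Fix $\vec z$. We count the functions $f_\alpha(\cdot,\vec z)$ of the inputs in $Y_{\le i}$. Call an upper gate \emph{aware} if its scope meets $Y_{\le i}$, and \emph{blind} otherwise. The reward gate is aware, and all aware gates are computed. A gate feeding an aware gate is of one of three kinds:
\begin{itemize}
\item an aware gate;
\item a lower gate, whose value does not depend on $\alpha$;
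\item a blind gate, which is then exposed to some $y\in Y_{\le i}$, and whose value depends on $\alpha$ but not on the inputs in $Y_{\le i}$.
\end{itemize}
So the values of the gates of the third kind determine $f_\alpha(\cdot,\vec z)$. By Lemmas~\ref{lem:exposed} and~\ref{lem:beta}(a), the number of bits in these values is at most
\[
H=B\sum_{y\in Y_{\le i}}\ \sum_{J\in\cL:\ K\subseteq J,\ y\notin J}w(J,y)\le n|\cL|B\,Q^{\beta_i-1}.
\]
Condition on the samples of $Y_{<i}$, move the maximum over $\alpha$ inside $\E_{\vec z}$ in \eqref{eq:hybrid}, and apply Lemma~\ref{lem:hoeffding}. This gives
\[
\E\max_\alpha\,(\Pi_i-\Pi_{i-1})f_\alpha\le\sqrt{\frac{n|\cL|B}{2N_0}}\le\frac{\epsilon}{4\kappa|\cL|}.
\]
Let $\alpha^*$ be the value that $\sigma$ gives the active gates at $\vec t_K$. Summing over $i$,
\[
\E\,\Pi_0f_{\hat\alpha}\ \ge\ \E\,\Pi_df_{\hat\alpha}-\frac{\epsilon}{4|\cL|}\ \ge\ \E\,\Pi_df_{\alpha^*}-\frac{\epsilon}{4|\cL|}\ =\ \Pi_0f_{\alpha^*}-\frac{\epsilon}{4|\cL|}.
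\]
Averaging over $\vec t_K$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Any policy $h$ is a strategy for the initial circuit. Carry it through the rounds by the map $\sigma\mapsto\sigma'$, and apply Lemma~\ref{lem:round} in each round, conditioned on the earlier samples. The final circuit has no free gates and does not depend on $h$. So the policy $\hat h$ that it computes satisfies $\E\,\hat h(\vec D)\ge\opt(\vec D)-\epsilon/4$.

By Markov's inequality, $\hat h$ is within $\epsilon/2$ of optimal with probability at least $\frac12$. Run the algorithm $\lceil\log_2(2/\delta)\rceil$ times. Use $O(\epsilon^{-2}\log(2/\delta))$ further samples to estimate the reward of every output within $\epsilon/4$, with failure probability $\delta/2$, and return the best one.
\end{proof}

\section{Sequential Problems}

We now consider one decision maker who remembers what she has seen and chooses what to see next.

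\begin{definition}[Sequential Problem]
A \emph{sequential problem} is given by a finite rooted tree with $\Lambda$ leaves. Each internal node $v$ is labeled by an input $i(v)$, and every root-to-leaf path contains each input exactly once. At $v$, a policy observes $t_{i(v)}$ and moves to a child. The nonempty set of permitted children, and the choice among them, may depend on all observations so far. At a leaf $\ell$ the policy earns $r(\ell,\vec t)\in[0,1]$.
\end{definition}

A choice made without a new observation is modeled by a constant input. Inputs that are never observed are placed after the last choice, on nodes with one child. Neither changes $\Lambda$.

\subsection{Sample Complexity Bounds for Sequential Problems}

Let $s_i^1,\dots,s_i^N$ be the samples of input $i$. Put $V_\ell(\vec t)=r(\ell,\vec t)$ at the leaves. At an internal node $v$, put
\[
G_v(\vec t)=\max_{v'}V_{v'}(\vec t),\qquad V_v(\vec t)=\frac1N\sum_{k=1}^NG_v\big(s^k_{i(v)},\vec t_{-i(v)}\big),
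\]
where $v'$ ranges over the permitted children. Then $V_v$ depends only on the inputs observed before $v$. The \emph{empirical backward induction} policy $\hat h$ moves to the child that attains $G_v$ on the actual observations. It is optimal for the product $\vec E$ of the empirical marginals, with $V_{\mathrm{root}}=\opt(\vec E)$, and it also specifies what to do on inputs that were never sampled.

\begin{theorem}\label{thm:sequential}
For any sequential problem, if $N\ge1+\frac{2}{\epsilon^2}\ln\frac{2\Lambda}{\delta}$, then $\hat h(\vec D)\ge\opt(\vec D)-\epsilon$ with probability at least $1-\delta$.
\end{theorem}

The bound is tight up to a constant. Let the reward depend only on the leaf and on one input that is revealed after all choices. This captures agnostic learning of any class of $\Lambda$ hypotheses, which needs $\Omega(\epsilon^{-2}\log\Lambda)$ samples in the worst case \cite{AB}. Nested views form a sequential problem with $\Lambda=2^{mB}$, so Theorem~\ref{thm:sequential} also bounds their sample complexity by $O\big((mB+\log\frac1\delta)/\epsilon^2\big)$.

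\subsection{Proof of Theorem~\ref{thm:sequential}}

Adding up the estimation errors along a path would lose a factor depending on $n$. We multiply their exponentials instead. For $\eta>0$, define
\[
X_v(\vec t)=\frac{\exp\big(\eta V_v(\vec t)\big)}{\E_{z\sim D_{i(v)}}\exp\big(\eta G_v(z,\vec t_{-i(v)})\big)} .
\]
For a leaf $\ell$, let $X_\ell(\vec t)$ be the product of $X_v(\vec t)$ over the internal nodes above $\ell$. Let $\hat\ell=\hat\ell(\vec t)$ be the leaf that $\hat h$ reaches.

\begin{lemma}\label{lem:identities}
\begin{enumerate}
\item[(a)] For fixed samples, $\E_{\vec t\sim\vec D}\big[e^{\eta r(\hat\ell,\vec t)}X_{\hat\ell}(\vec t)\big]=e^{\eta\opt(\vec E)}$.
\item[(b)] For fixed $\vec t$ and $\ell$, the expectation of $X_\ell(\vec t)^N$ over the samples is $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), condition on a history that reaches $v$. We claim that $e^{\eta r}$ times the product of the remaining factors, starting with $X_v$, has expectation $e^{\eta V_v}$. This holds at the leaves. At an internal node, induction gives the expectation $X_v\cdot\E_ze^{\eta G_v}=e^{\eta V_v}$. Now take $v$ to be the root.

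For (b), let $v_1,\dots,v_n$ be the path to $\ell$. The function $G_{v_j}$ uses only the samples of $i(v_{j+1}),\dots,i(v_n)$. Given those, $e^{\eta NV_{v_j}}$ is a product of $N$ independent copies of $e^{\eta G_{v_j}}$, so $X_{v_j}^N$ has conditional mean $1$. The factors $X_{v_{j'}}$ with $j'>j$ do not use the samples of $i(v_j)$. Integrate out the samples of $i(v_1),i(v_2),\dots$ in this order.
\end{proof}

Let $L=\ln(2\Lambda/\delta)$. By Lemma~\ref{lem:identities}(b) and Markov's inequality, with probability at least $1-\delta/2$,
\[
\E_{\vec t}\,X_{\hat\ell}^N\le\sum_\ell\E_{\vec t}\,X_\ell^N\le e^L .
\]
Put $\eta'=\eta N/(N-1)$. On this event,
\begin{align*}
\eta\,\opt(\vec E)&\le\tfrac{N-1}{N}\ln\E_{\vec t}\,e^{\eta'r(\hat\ell,\vec t)}+\tfrac LN&&\text{(Lemma~\ref{lem:identities}(a), H\"older)}\\
&\le\eta\,\hat h(\vec D)+\tfrac{\eta\eta'}8+\tfrac LN&&\text{(Lemma~\ref{lem:hoeffding}).}
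\end{align*}
Choosing $\eta'=\sqrt{8L/(N-1)}$ yields $\opt(\vec E)\le\hat h(\vec D)+\sqrt{L/(2(N-1))}\le\hat h(\vec D)+\epsilon/2$.

For the other direction, let $h^*$ be optimal for $\vec D$. Shift the sample list of each input cyclically by its own offset. For fixed offsets, this gives $N$ independent draws from $\vec D$, and $h^*(\vec E)$ is the average over all offsets of the mean reward of $h^*$ on these draws. By Jensen's inequality and Lemma~\ref{lem:hoeffding}, $h^*(\vec E)$ obeys the usual tail bound for a mean of $N$ independent variables. Thus $\opt(\vec E)\ge h^*(\vec E)\ge\opt(\vec D)-\epsilon/2$, except with probability $e^{-N\epsilon^2/2}\le\delta/2$. The two inequalities prove the theorem.\qed

\subsection{Applications}

\paragraph{Optimal Stopping and Online Allocation.}
Any stopping problem with a fixed arrival order has $\Lambda\le n+1$. So $O(\epsilon^{-2}\log(n/\delta))$ samples suffice, even if the reward depends arbitrarily on past and future inputs. For the ordinary prophet inequality, the dependence on $n$ can be removed \cite{JKMS}. Allocating $q$ items online to $n$ buyers has $\Lambda\le(n+1)^q$, for arbitrary valuations and any objective in $[0,1]$.

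\paragraph{Pandora's Problem.}
There are $n$ boxes with independent prizes and known opening costs, all in $[0,1]$. We allow any constraint on the order of opening \cite{BFLL}, and we may allow the searcher to take a box without opening it \cite{BK}. She may always stop.

\begin{theorem}
Each of these variants has sample complexity $O\big(\frac{n\log n+\log(1/\delta)}{\epsilon^2}\log^2\frac2\epsilon\big)$.
\end{theorem}

\begin{proof}
Following \cite{GHTZ}, we first cap the total cost. After any history, an optimal policy has expected future cost at most $1$, since otherwise stopping would be better. So it spends more than $2$ from then on with probability at most $\frac12$. One box costs at most $1$, and hence the total cost exceeds $3j$ with probability at most $2^{-j}$.

Take $j=\lceil\log_2(2/\epsilon)\rceil$ and forbid all sequences that cost more than $3j$. This lowers the optimum by at most $\epsilon/2$ and puts the objective in $[-3j,1]$. There are at most $e\,n!\,(n+1)$ ways to choose a sequence of boxes and the box to take. Rescale and apply Theorem~\ref{thm:sequential}.
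\end{proof}

The lower bound $\Omega(n/\epsilon^2)$ for the classical problem \cite{GHTZ} shows that this is tight up to logarithms. The proof uses nothing about index policies or monotonicity.

\section{Future Directions and Other Related Works}

\paragraph{The Power of $\epsilon$.}
For a given structure, the power of $1/\epsilon$ lies between $2$ and $2\kappa$. Theorem~\ref{thm:epsilon} shows that it is sometimes $\Omega(\kappa)$. Its exact value is open.

\paragraph{Signaling.}
A decision that also observes $q$ bits of earlier decisions can output a table with one action for each value of those bits. Theorem~\ref{thm:upper} then applies with $B2^q$ in place of $B$. We do not know when the factor $2^q$ is needed.

\paragraph{Hard Constraints.}
Our policies are limited only by what they see. In an auction with limited supply, the menus of different bidders must also be jointly feasible on every bid profile, and our results do not cover this requirement. See \cite{GW,GHTZ} for a discussion of exact truthfulness in that setting.

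\appendix

\section{Lower Bounds: Proofs of Theorems~\ref{thm:lower} and~\ref{thm:epsilon}}\label{app:lower}

\subsection{Reduction to Estimating Biased Coins}

The loss of a policy is one minus its reward. Suppose that input $x$ is a pair $(i,\lambda)\in[d]\times\{0,1\}$ and that the other inputs have a fixed distribution. Write $\loss_\lambda(i)$ for the expected loss of a policy given $t_x=(i,\lambda)$. The next lemma is Assouad's standard argument.

\begin{lemma}\label{lem:assouad}
Suppose that for some $\theta>0$:
\begin{enumerate}
\item[(i)] for each $s\in\{0,1\}^d$, some policy has $\loss_{s_i}(i)=0$ and $\loss_{1-s_i}(i)=\theta$ for all $i$;
\item[(ii)] every policy has $\loss_0(i)+\loss_1(i)\ge\theta$ for all $i$.
\end{enumerate}
Then for $\epsilon\le\theta/40$ and $\delta\le\frac14$, learning requires more than $d\theta^2/(20000\,\epsilon^2)$ samples.
\end{lemma}

\begin{proof}
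Let $\gamma=20\epsilon/\theta\le\frac12$, and draw $s$ uniformly. Let $i$ be uniform, and let $\lambda=s_i$ with probability $(1+\gamma)/2$. The expected loss of a policy is
\[
\frac1d\sum_i\Big[\frac{1-\gamma}2\big(\loss_0(i)+\loss_1(i)\big)+\gamma\,\loss_{s_i}(i)\Big].
\]
For the learned policy, let $\hat s_i$ minimize $\loss_\lambda(i)$ over $\lambda$, and let $\Delta$ be the fraction of indices with $\hat s_i\ne s_i$. At these indices $\loss_{s_i}(i)\ge\theta/2$. By (i) and (ii), the policy is suboptimal by at least $\gamma\theta\Delta/2$.

Flipping one bit of $s$ changes the law of a sample by Kullback--Leibler divergence at most $4\gamma^2/d$. If $N\le d/(50\gamma^2)$, Pinsker's inequality bounds the total variation distance between the two laws of all samples by $0.2$. So $\E\Delta\ge0.4$, and $\Pr[\Delta>0.1]\ge\frac13$. On this event the policy is suboptimal by more than $\epsilon$.
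\end{proof}

\subsection{A Commitment Scheme from a Witness Tree}

Fix a witness tree with root $(\emptyset,x)$ and $\kappa$ leaves. A node $\nu$ has a label $(S_\nu,x_\nu)$ and $k_\nu$ leaves below it. If it is internal, it has a pivot $y_\nu$ and children $\nu_L,\nu_R$. For each leaf, choose a view that separates its label. The \emph{speaker} of $\nu$ is the decision chosen for the rightmost leaf below $\nu$. Right children keep the second component of the label. Hence the speaker of $\nu$ does not see $x_\nu$, and the speaker of $\nu_L$ does not see $y_\nu$.

Let $\mathbb V=\mathbb F_2^b$, with unit vectors $e_1,\dots,e_b$. Fix a multiset $P$ of $8b$ vectors such that every nonzero linear form is nonzero on at least a quarter of $P$. A random multiset fails with probability at most $2^be^{-b}<1$, so $P$ exists. Each internal node $\nu$ has a \emph{challenge} $\xi_\nu$, which consists of $k_{\nu_L}$ independent uniform elements of $P$. For $y\ne x$, input $y$ consists of the challenges of all nodes with pivot $y$. No pivot equals $x$, because $x\in S_\nu+x_\nu$ for all $\nu$.

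A \emph{message} is a linear form on $\mathbb V$, so it takes $b$ bits. The procedure $\Open(\nu,c,\vec p)$ receives a message $c$, called the commitment, and a query $\vec p\in\mathbb V^{k_\nu}$. At a leaf, it returns $c(\vec p)$. At an internal node, it splits $\vec p=(\vec p_L,\vec p_R)$, reads a new message $c'$ from the speaker of $\nu_L$, and computes
\[
v=\Open(\nu_L,c',\vec p_L),\qquad v'=\Open(\nu_L,c',\xi_\nu),\qquad v''=\Open(\nu_R,c,\vec p_R).
\]
It \emph{checks} that $v'=v''$, and it returns $v$ whether or not the check passes. Different calls read separate messages. By induction, at most $2^{k_\nu-1}-1$ messages are read. Given the query and the challenges, the output and all checks are linear in $c$ and the messages.

The honest commitment to a multilinear form $s$ on $\mathbb V^{k_\nu}$ is $\com(\nu,s)=s$ at a leaf, and $\com(\nu,s)=\com(\nu_R,s(\xi_\nu,\cdot))$ otherwise. To open it honestly, send $c'=\com(\nu_L,s(\cdot,\vec p_R))$ and open honestly in all three calls.

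\begin{lemma}[Completeness]\label{lem:complete}
An honest opening passes all checks and returns $s(\vec p)$. Suppose that $s$ is determined by the inputs in $S_\nu$, and $\vec p$ by those in $S_\nu+x_\nu$. Then the commitment and every message are determined by the views of their speakers.
\end{lemma}

\begin{proof}
Use induction; leaves are immediate. At an internal node, $v=s(\vec p_L,\vec p_R)$ and $v'=v''=s(\xi_\nu,\vec p_R)$. The form $s(\cdot,\vec p_R)$ is determined by $S_\nu+x_\nu=S_{\nu_L}$, and the form $s(\xi_\nu,\cdot)$ by $S_\nu+y_\nu=S_{\nu_R}$. All three queries are determined by $S_\nu+x_\nu+y_\nu$, as both children require.
\end{proof}

For soundness, a \emph{play} at $\nu$ consists of independent random variables, among them the challenges in the subtree of $\nu$, and functions of these variables that give $c$, $\vec p$, and all messages. The only restriction is that a message $c'$ read at a node $\mu$ does not depend on $\xi_\mu$. Let $\rho$ be the probability that some check fails, and write $\|f\|=\Pr[f\ne0]$.

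\begin{lemma}[Soundness]\label{lem:sound}
There is $C\ge1$, depending only on $\kappa$, such that every play with output $v$ satisfies the following.
\begin{enumerate}
\item[(a)] $\|v\|\le C(\|c\|+\rho)$.
\item[(b)] Suppose the entries of $\vec p$ are among the independent variables, are uniform on $P$, and are not challenges of the subtree. If $c$ does not depend on them, then $\|c\|\le C(\|v\|+\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the tree, and $\lesssim$ hides factors that depend only on $\kappa$. At a leaf, $\|v\|\le\|c\|$, and in case (b) also $\|v\|\ge\|c\|/4$.

Let $\nu$ be internal. The message $c'$ does not depend on $\xi_\nu$, so (b) applies to the second call. Combining it with the check $v'=v''$ and with (a) for the third call,
\begin{equation}\label{eq:link}
\|c'\|\lesssim\|v'\|+\rho\lesssim\|v''\|+\rho\lesssim\|c\|+\rho .
\end{equation}
Note that \eqref{eq:link} uses only the last two calls and the check between them. Applying (a) to the first call gives $\|v\|\lesssim\|c'\|+\rho$, which proves (a).

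For (b), apply (b) to the third call, then the check, and then (a) to the second call:
\begin{equation}\label{eq:back}
\|c\|\lesssim\|v''\|+\rho\lesssim\|v'\|+\rho\lesssim\|c'\|+\rho .
\end{equation}
We cannot yet apply (b) to the first call, since $c'$ may depend on $\vec p_L$. Form a second play by substituting an independent copy $\tilde{\vec p}_L$ for $\vec p_L$ in all functions, and let $\tilde c'$ be its version of $c'$. The last two calls have the same queries in both plays, and $c$ is the same. Subtract the messages of the two plays in these calls. The differences obey the restriction on plays, and they have commitments $c'-\tilde c'$ and $0$. By linearity, they fail a check with probability at most $2\rho$. So \eqref{eq:link} gives
\[
\|c'-\tilde c'\|\lesssim\rho .
\]
Now run the first call of the original play with $\tilde c'$ in place of $c'$, keeping its other messages. Its output and checks change only when $c'\ne\tilde c'$. Since $\tilde c'$ does not depend on $\vec p_L$, part (b) applies and gives
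\[
\|c'\|=\|\tilde c'\|\lesssim\|v\|+\rho+\|c'-\tilde c'\|\lesssim\|v\|+\rho .
\]
Together with \eqref{eq:back}, this proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $b=\lfloor B/2^{\kappa-1}\rfloor\ge B/2^\kappa$. Then every decision has room for all of its messages, including the commitment $c$ sent by the speaker of the root. Let input $x$ be a pair $(i,\lambda)$ with $i\in[b]^\kappa$, so that $d=b^\kappa$. The reward function computes
\[
v=\Open\big(\mathrm{root},c,(e_{i_1},\dots,e_{i_\kappa})\big).
\]
With $\theta=1/(2C)$, the loss is
\[
\tfrac12\,\mathbf 1[\text{some check fails}]+\theta\,\mathbf 1[v\ne\lambda].
\]

Given $s\in\{0,1\}^d$, commit honestly to the multilinear form with coefficients $s_i$. By Lemma~\ref{lem:complete}, this is a policy, and it satisfies condition (i) of Lemma~\ref{lem:assouad}.

For condition (ii), fix a policy and an index $i$. Let $v_\lambda$ be the output and $\rho_\lambda$ the failure probability under the label $\lambda$, with the same challenges for both labels. The speaker of $\mu_L$ does not see $\xi_\mu$, so each label gives a play, and so does the difference of their messages. The speaker of the root does not see $x$, so the difference has commitment $0$. By Lemma~\ref{lem:sound}(a),
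\[
\Pr[v_0\ne v_1]\le C(\rho_0+\rho_1).
\]
When $v_0=v_1$, one of the two outputs differs from its label. Therefore
\[
\loss_0(i)+\loss_1(i)\ge\tfrac12(\rho_0+\rho_1)+\theta\big(1-C(\rho_0+\rho_1)\big)=\theta .
\]
Lemma~\ref{lem:assouad} now gives the bound $c_\kappa B^\kappa/\epsilon^2$.\qed

\subsection{Proof of Theorem~\ref{thm:epsilon}}

Start from the structure on $n-3$ inputs whose views each omit one input. It has $\kappa=2^{n-4}$. We shorten each message of the construction above to a single bit, at the price of a smaller $\theta$.

Fix a circuit with $q=O(b^2)$ wires that computes $c(p)$ for all $p\in P$ from $c(e_1),\dots,c(e_b)$. Each wire is one of these $b$ values or the sum of two earlier wires. Every check of $\Open$ compares a wire of one message with a wire of another. The output $v$ is the value of one message at $e_{i_1}$.

Add three inputs $z_1,z_2,z_3$, each a uniformly random wire. Replace each view $I$ by the three views $I+z_j$. For each message of $I$, the decision with view $I+z_j$ gives a one-bit \emph{$j$-th report} of its value on wire $z_j$. So $B=2^{\kappa-1}$ bits suffice for every $b$. The reward function runs three kinds of tests:
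\begin{itemize}
\item if $z_j=z_{j'}$, then the $j$-th and $j'$-th reports of each message agree;
\item if wire $z_3$ is defined as the sum of wires $z_1$ and $z_2$, then the three reports of each message obey this equation;
\item if a check compares wire $z_1$ of one message with wire $z_2$ of another, then the first report of the former equals the second report of the latter.
\end{itemize}
Let $\theta=1/(2Cq^3)$. The loss is $\frac12$ if a test fails. A further $\theta q$ is lost if $z_1$ is the wire of the output and the first report of the output differs from $\lambda$. Honest reports satisfy condition (i) of Lemma~\ref{lem:assouad}.

Given any policy, decode each message from its first reports on the wires $c(e_1),\dots,c(e_b)$. The decoded message depends only on the original view. Fix the original inputs. If all tests pass for all $q^3$ values of $(z_1,z_2,z_3)$, then all reports are correct for the decoded messages, and these pass all checks. So if the tests fail with probability $\rho'_\lambda$, the decoded messages fail a check with probability at most $q^3\rho'_\lambda$. Their output $v_\lambda$ is the first report of the output, which gives $\loss_\lambda(i)=\frac12\rho'_\lambda+\theta\Pr[v_\lambda\ne\lambda]$. As before, $\Pr[v_0\ne v_1]\le Cq^3(\rho_0'+\rho_1')$, and condition (ii) follows.

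Since $\theta=\Omega(b^{-6})$, we can take $b=\Theta(\epsilon^{-1/6})$ with $\epsilon\le\theta/40$. Lemma~\ref{lem:assouad} then requires $\Omega(b^\kappa)=\Omega(\epsilon^{-\kappa/6})$ samples, and $\kappa/6=2^n/96$.\qed

\end{document}
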